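# Dynkin weights and local systems under the Lusztig–Vogan bijection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every weighted Dynkin diagram of the Langlands dual Lie algebra corresponds to a local system under the Lusztig–Vogan bijection. This answers a question of Chmutova and Ostrik. We prove the Achar–Sommers conjecture, in its original form with a prescribed cover, for all orbits of the exceptional groups, and we identify the local system in each case. We also give a formula for the bijection on all local systems on all nilpotent orbits of any semisimple group, in terms of cells in a finite Weyl group.

## 1. Introduction

Let $G$ be a connected complex semisimple group with maximal torus $T$, character lattice $\Lambda$, dominant weights $\Lambda^+$ and Weyl group $W$. Fix a $W$-invariant Euclidean norm, and write $\{\mu\}$ for the dominant conjugate of $\mu$.

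Let $E(\mu)=\operatorname{Ind}_T^G\mu$ be the $G$-module in which each irreducible $F$ has multiplicity $\dim F_\mu$. It depends only on $\{\mu\}$, and the $E(\mu)$ with $\mu\in\Lambda^+$ are linearly independent. A finite sum $\sum_{\mu\in\Lambda^+}m_\mu E(\mu)$ has *leading term* $m_\nu E(\nu)$, and *leading weight* $\nu$, if $m_\nu\ne0$ and every other $\mu$ that occurs is strictly shorter than $\nu$.

For a nilpotent orbit $\mathcal O=G\cdot e$, put $A(\mathcal O)=G_e/G_e^\circ$. A *local system* is a representation $V$ of $A(\mathcal O)$. Its module of sections is $\Gamma(\mathcal O,V)=\operatorname{Ind}_{G_e}^GV$. The Lusztig–Vogan bijection, established by Bezrukavnikov [Be], is a bijection
$$\Phi:\{(\mathcal O,V):V\in\operatorname{Irr}G_e\}\longrightarrow\Lambda^+ .$$

A nilpotent orbit $\mathcal O^\vee$ of the dual Lie algebra has a *Dynkin weight* $h\in\Lambda^+$, the dominant semisimple element of an $\mathfrak{sl}_2$-triple. Chmutova and Ostrik [CO, §3] asked whether $\Phi^{-1}(h)$ is always a local system.

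Achar and Sommers made a more precise conjecture. Take $G$ adjoint, and let $\mathcal O=d(\mathcal O^\vee)$ be the Barbasch–Vogan dual orbit. Lusztig's quotient $\bar A(\mathcal O)$ has a unique conjugacy class $C$ such that the Sommers dual of $(\mathcal O,C)$ is $\mathcal O^\vee$ ([So], [Ac2, Theorem 1]). This class determines a parabolic subgroup $H_C\subset\bar A(\mathcal O)$, and hence a cover $\widetilde{\mathcal O}_C$ of $\mathcal O$. In exceptional types $\bar A(\mathcal O)=S_n$ with $n\le5$, and $H_C$ is the Young subgroup $S_\kappa$, where $\kappa$ is the cycle type of $C$.

**Conjecture** [AS, Conjecture 3.1]. *The $G$-module $\mathbb C[\widetilde{\mathcal O}_C]$ has leading weight $h$.*

Achar and Sommers remark that specifying the local system itself seems more difficult.

### Previous results

- For $GL_n$ the bijection is explicit [Ac1, Ru]. Local systems in type $A$ are treated in [AS].
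- Chmutova and Ostrik [CO] found $\Phi(\mathcal O,1)$ when $\overline{\mathcal O}$ is resolved by some $T^*(G/P)$. They also tabulated it for most orbits in rank at most $7$ and some in rank $8$. Individual values of $\Phi$ can in principle be computed by the algorithms of [Os, AV].
- Wong [W1] proved the conjecture in classical types, with the Coxeter generators of $\bar A(\mathcal O)$ fixed in [W1, §2.2]. He computed the leading weights for special classical orbits and representations of $\bar A(\mathcal O)$. The preprint [W0] gives formulas for local systems on general classical orbits.
- In exceptional types, Wong [W2] showed that $h$ comes from some local system on $d(\mathcal O^\vee)$ when that orbit is Richardson. This leaves out 22 special orbits.

### New results

Losev, Mason-Brown and Matvieievskyi attach to $\mathcal O^\vee$ a cover $\tilde d(\mathcal O^\vee)$ of $d(\mathcal O^\vee)$. Its automorphism group $\Pi$ parametrizes the special unipotent representations $X_\pi$, $\pi\in\operatorname{Irr}\Pi$. With $\lambda=h/2$, write $X_\pi=J(\lambda,\mu_\pi)$ in Zhelobenko's notation. These objects are recalled in §2.

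**Theorem A.** *Let $G$ be adjoint of any type, and let $\mathcal O^\vee$ be any nilpotent orbit.*

1. *There is a character $\epsilon:\Pi\to\{\pm1\}$ such that $X_{\pi\otimes\epsilon}|_G$ has leading term $\pm E(\lambda+\mu_\pi)$ for every $\pi\in\operatorname{Irr}\Pi$.*
2. *The module $\mathbb C[\tilde d(\mathcal O^\vee)]$ has leading term $\pm E(h)$.*
3. *We have $h=\Phi(d(\mathcal O^\vee),\tau)$ for an irreducible local system $\tau$.*

Part 3 answers the question of Chmutova and Ostrik, and removes the Richardson hypothesis from the main theorem of [W2].

Write $[\kappa]$ for the irreducible representation of $S_n$ indexed by $\kappa$, with $[n]$ trivial.

**Theorem B.** *Let $G$ be adjoint of exceptional type, and let $\mathcal O^\vee$ be any nilpotent orbit. Then $\widetilde{\mathcal O}_C\cong\tilde d(\mathcal O^\vee)$, so the Achar–Sommers conjecture holds. The local system $\tau$ factors through $\bar A(\mathcal O)=S_n$ and is given as follows.*

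1. *If the special piece containing $\mathcal O^\vee$ has more than one orbit, then $\tau=[\kappa]$, where $\kappa$ is the cycle type of $C$.*
2. *Otherwise $\tau$ is trivial, except in four cases where it is the sign character of $S_2$. These are $\mathcal O^\vee=F_4(a_1)$ in $F_4$, $E_6(a_1)$ in $E_7$, and $E_6(a_1)$ and $E_6(a_1)+A_1$ in $E_8$.*

Together with [AS] and [W1], this settles the conjecture in every type.

For the last theorem, let $G$ be any connected semisimple group and $\mathcal O$ any nilpotent orbit, special or not. Let $\gamma$ be the dominant infinitesimal character attached to the cover $G/G_e^\circ$; it is computed in [LMM, MM].

Let $W'$ be the integral Weyl group of $\gamma$, with longest element $w_0$. Let $w_\gamma$ be the longest element of the stabilizer $W_\gamma$. Cells, lengths and Kazhdan–Lusztig polynomials refer to $W'$. Let $x\mapsto x^*$ be Mathas's involution of the right cells, recalled in (6.2). Define $\mathcal P$ to be the set of pairs $(\mu,x)$ such that

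- $\mu\in W\gamma\cap(\gamma+\Lambda)$ is dominant for the positive integral roots;
- $x\in W'$ satisfies $x\sim_Rw_\gamma$ and is longest in $xW_\mu$.

**Theorem C.** *The Zhelobenko parameters $X_V=J(\gamma,x\mu)$ of the unipotent representations attached to $G/G_e^\circ$ give a bijection $V\leftrightarrow(\mu,x)$ between $\operatorname{Irr}A(\mathcal O)$ and $\mathcal P$. With $z=x^*w_0$,*
$$\Gamma(\mathcal O,V)=\pm\sum_{y\le z}(-1)^{\ell(y)}P_{y,z}(1)\,E(\gamma-y\mu),\qquad \Phi(\mathcal O,V)=\{\gamma-z\mu\}.$$
*In particular,*
$$\Phi(\mathcal O,1)=\{\gamma-\delta\gamma\},$$
*where $\delta$ is the Duflo involution in the right cell of $w_\gamma w_0$.*

The weight $\Phi(\mathcal O,1)$ encodes the canonical distinguished involution of the corresponding two-sided cell of the affine Weyl group [CO, §§1–2]. So each of these involutions is determined by one Duflo involution in a finite Weyl group.

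The proofs of Theorems A and C involve no case analysis, although some of the results they cite were proved case by case. The proof of Theorem B uses standard tables.

## 2. Results we use

### 2.1. Perverse coherent sheaves

We use the perversity $p(\mathcal O)=-\frac12\dim\mathcal O$. The simple perverse coherent sheaf $IC(\mathcal O,V)$ is characterized by three properties [AB, §4]:

- it is supported on $\overline{\mathcal O}$;
- on $\mathcal O$ it is the bundle defined by $V$, placed in degree $p(\mathcal O)$;
- at the generic point of each boundary orbit $\mathcal O'$, its stalk lies in degrees $<p(\mathcal O')$ and its local cohomology in degrees $>p(\mathcal O')$.

By [Be], the Euler characteristic of its global sections is
$$\pm E(\Phi(\mathcal O,V))+\sum_{\mu\in\Lambda^+,\ \mu<\Phi(\mathcal O,V)}m_\mu E(\mu).\tag{2.1}$$
This fixes our normalization of $\Phi$. For dominant weights, $\mu<\nu$ implies $\|\mu\|<\|\nu\|$.

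### 2.2. Harish-Chandra bimodules

Let $U=U(\mathfrak g)$. All bimodules are $G$-equivariant Harish-Chandra $U$-bimodules of finite length. The following facts are standard; see [BV, §1], [BG] and [Ja].

For real $\lambda,\mu$ with $\lambda-\mu\in\Lambda$, the principal series $X(\lambda,\mu)$ has left and right infinitesimal characters $\lambda$ and $\mu$, and
$$X(\lambda,\mu)|_G=E(\lambda-\mu).$$
Its composition factor containing the $G$-type of extremal weight $\lambda-\mu$ is denoted $J(\lambda,\mu)$. The $J(\lambda,\mu)$, indexed by $W$-orbits of pairs, are exactly the simple bimodules with real infinitesimal characters. The classes $[X(\lambda,\mu)]$, indexed in the same way, form a basis of their Grothendieck group.

The $G$-type of extremal weight $\nu$ occurs once in $E(\nu)$, and all other $G$-types there have longer highest weights. Hence
$$[J(\lambda,\mu)]=[X(\lambda,\mu)]+\sum_{\substack{\mu'\in W\mu\\ \|\lambda-\mu'\|>\|\lambda-\mu\|}}a_{\mu'}[X(\lambda,\mu')].\tag{2.2}$$

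For a bimodule $Y$ and a finite-dimensional $G$-module $F$, make $Y\otimes F$ a bimodule by
$$\xi(y\otimes f)=\xi y\otimes f,\qquad (y\otimes f)\xi=y\xi\otimes f-y\otimes\xi f\qquad(\xi\in\mathfrak g).$$
Then
$$[X(\lambda,\mu)\otimes F]=\sum_\nu\dim F_\nu\,[X(\lambda,\mu-\nu)].\tag{2.3}$$

Let $I_\lambda\subset U$ be the unique maximal ideal with infinitesimal character $\lambda$. The two annihilators of a simple bimodule are primitive ideals with the same associated variety. A primitive ideal properly contained in $I_\lambda$ has a strictly larger associated variety. This gives:

**(Ann)** A simple bimodule with left annihilator $I_\lambda$ and right infinitesimal character $\lambda$ has right annihilator $I_\lambda$.

### 2.3. Unipotent representations

Covers of nilpotent orbits are finite, connected and $G$-equivariant. A cover $\widetilde{\mathcal O}$ is *maximal* if it has no nontrivial cover $\widehat{\mathcal O}$ for which $\operatorname{Spec}\mathbb C[\widehat{\mathcal O}]\to\operatorname{Spec}\mathbb C[\widetilde{\mathcal O}]$ is étale over all orbits of codimension $2$. For example, $G/G_e^\circ$ is maximal.

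**(U1)** To each cover $\widetilde{\mathcal O}$, [LMM] attaches an ideal $I(\widetilde{\mathcal O})\subset U$. It is a maximal ideal with real infinitesimal character [LMM, MM].

**(U2)** Let $\widetilde{\mathcal O}$ be maximal, and put $\Pi=\operatorname{Aut}(\widetilde{\mathcal O}/\mathcal O)$ and $B=U/I(\widetilde{\mathcal O})$. There is a monoidal equivalence $\pi\mapsto X_\pi$ from $\operatorname{Rep}\Pi$ to the category of Harish-Chandra $B$-bimodules under $\otimes_B$. It satisfies
$$X_\pi|_G\cong(\mathbb C[\widetilde{\mathcal O}]\otimes\pi)^\Pi.$$
See [LMM, Chapter 6] and [MMY, §3].

**(U3)** Let $G$ be adjoint. For each $\mathcal O^\vee$ there is a maximal cover $\tilde d(\mathcal O^\vee)$ of $d(\mathcal O^\vee)$ whose ideal is $I_{h/2}$ ([LMM, Chapter 9], [MMY]). We need its construction in only two cases.

- If $\mathcal O^\vee$ is distinguished, it is $G/G_e^\circ$.
- If $\mathcal O^\vee$ is principal in a Levi subalgebra $\mathfrak l^\vee$, it is the open orbit in $T^*(G/P)$, where $P$ has the dual Levi factor $L$.

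**(U4)** If $G$ is adjoint and $\mathcal O^\vee$ is special, the number of simple $U/I_{h/2}$-bimodules is $|\operatorname{Irr}\bar A(d(\mathcal O^\vee))|$. See [BV, Theorem III] and, for non-even orbits, [W2, Appendix] and [MMY].

## 3. Leading weights of local systems

The first part of the next lemma was anticipated in [AS, §3]. For the trivial local system it is due to Bezrukavnikov; see [CO, §2.3].

**Lemma 3.1.**

1. *For an irreducible local system $V$, the module $\Gamma(\mathcal O,V)$ has leading term $\pm E(\Phi(\mathcal O,V))$.*
2. *Let $N$ be a local system such that $\Gamma(\mathcal O,N)$ has leading term $\pm E(\nu)$. Then $N$ has a constituent $\tau$ of multiplicity one with $\Phi(\mathcal O,\tau)=\nu$. Every other constituent $V$ has $\|\Phi(\mathcal O,V)\|<\|\nu\|$.*

*Proof.* The variety $\operatorname{Spec}\mathbb C[G/G_e^\circ]$ is finite over $\overline{\mathcal O}$ and has rational singularities [Br, §6]. It is therefore Cohen–Macaulay. The module $M=\Gamma(\mathcal O,V)$ is a direct summand of its coordinate ring, so $M$ is a maximal Cohen–Macaulay module on $\overline{\mathcal O}$.

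Place $M$ in degree $p(\mathcal O)$, and let $\mathcal O'$ be a boundary orbit of codimension $c>0$. At the generic point of $\mathcal O'$, the stalk lies in degree $p(\mathcal O)$ and the local cohomology in degree $p(\mathcal O)+c$. Since $p(\mathcal O')=p(\mathcal O)+c/2$, this complex is $IC(\mathcal O,V)$. Part 1 follows from (2.1).

For part 2, consider the constituents $V$ of $N$ for which $\|\Phi(\mathcal O,V)\|$ is largest. Each contributes $\pm[N:V]\,E(\Phi(\mathcal O,V))$ to $\Gamma(\mathcal O,N)$. By part 1 and the injectivity of $\Phi$, no other constituent contributes to that term. So there is exactly one such $V$, it has multiplicity one, and its weight is $\nu$. ∎

In particular, on local systems $\Phi$ agrees with the map defined by leading weights in [W1, W2].

## 4. Proof of Theorem A

Put $B=U/I_\lambda$. This is a simple bimodule containing the trivial $G$-type, so $B=X_1=J(\lambda,\lambda)$.

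Let $\mathcal K$ be the Grothendieck group of bimodules with generalized infinitesimal character $\lambda$ on both sides. Let $\mathcal K_B\subset\mathcal K$ be the span of the $[X_\pi]$. By (U2) and (U3), $\mathcal K_B$ is the representation ring of $\Pi$.

**Step 1: an involution of $\mathcal K$.** By $\mathfrak{sl}_2$-theory, $h$ lies in the root lattice of $G$, and $-h\in Wh$. Let $F$ be the virtual $G$-module whose character is the orbit sum
$$\sum_{\nu\in Wh}e^\nu .$$
Let $\operatorname{pr}$ be projection to right generalized infinitesimal character $\lambda$. Define
$$\theta:\mathcal K\to\mathcal K,\qquad\theta[Y]=[\operatorname{pr}(Y\otimes F)].$$
This is a virtual projective functor in the sense of [BG].

Let $\mu\in W\lambda$ and $\nu\in Wh$. Since $\|\nu\|=2\|\mu\|$, the triangle inequality gives $\|\mu-\nu\|\ge\|\mu\|$, with equality only if $\nu=2\mu$. Conversely, $2\mu\in Wh$ and $-\mu\in W\lambda$. So exactly one term of (2.3) survives the projection:
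$$\theta[X(\lambda,\mu)]=[X(\lambda,-\mu)].\tag{4.1}$$
In particular $\theta^2=1$.

**Step 2: on $\mathcal K_B$, the map $\theta$ is multiplication by a character, up to sign.** Let $F'$ be an actual finite-dimensional $G$-module. The bimodule $\operatorname{pr}(B\otimes F')$ is killed on the left by $I_\lambda$. By (Ann), its composition factors are among the $X_\pi$. Hence $u:=\theta[B]$ lies in $\mathcal K_B$.

By (U2), each $X_\pi$ has a two-sided dual as a $B$-bimodule. The functor $X_\pi\otimes_B-$ on left $B$-modules therefore has both adjoints, and is exact. Moreover,
$$\operatorname{pr}(X_\pi\otimes F')=X_\pi\otimes_B\operatorname{pr}(B\otimes F').$$
Applying this exact functor to a composition series gives
$$\theta[X_\pi]=[X_\pi]\,u .$$
It follows that $u^2=\theta(u)=\theta^2[B]=1$.

Thus $u$ is a virtual character of $\Pi$ with values $\pm1$. It has norm one, so it is plus or minus an irreducible character. That character has degree $|u(1)|=1$. Hence $u=\pm\epsilon$ for a homomorphism $\epsilon:\Pi\to\{\pm1\}$, and
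$$\theta[X_\pi]=\pm[X_{\pi\otimes\epsilon}],\tag{4.2}$$
with a sign independent of $\pi$.

**Step 3: leading terms.** Apply $\theta$ to (2.2) for $X_\pi=J(\lambda,\mu_\pi)$, and restrict to $G$. By (4.1) and (4.2),
$$\pm X_{\pi\otimes\epsilon}|_G=E(\lambda+\mu_\pi)+\sum_{\|\lambda-\mu'\|>\|\lambda-\mu_\pi\|}a_{\mu'}E(\lambda+\mu').$$
For every $\mu'\in W\lambda$,
$$\|\lambda+\mu'\|^2+\|\lambda-\mu'\|^2=\|h\|^2.$$
So each $\lambda+\mu'$ in the sum is strictly shorter than $\lambda+\mu_\pi$. This proves part 1.

We have $\mu_1=\lambda$, and $\mu_\pi\ne\lambda$ for $\pi\ne1$. Hence $X_\epsilon$ has leading weight $h$, and all other $X_\pi$ have shorter leading weights. By (U2),
$$\mathbb C[\tilde d(\mathcal O^\vee)]=\sum_\pi(\dim\pi)\,X_\pi|_G .$$
Since $\dim\epsilon=1$, part 2 follows.

Let $\mathcal O=d(\mathcal O^\vee)$, and let $K\subset A(\mathcal O)$ be the subgroup defining $\tilde d(\mathcal O^\vee)$. Then $\mathbb C[\tilde d(\mathcal O^\vee)]=\Gamma(\mathcal O,\mathbb C[A(\mathcal O)/K])$, and Lemma 3.1 gives part 3. ∎

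The last step also gives, for irreducible $V$,
$$\dim\tau^K=1,\qquad\quad V^K\ne0,\ V\not\cong\tau\ \Longrightarrow\ \|\Phi(\mathcal O,V)\|<\|h\|.\tag{4.3}$$

## 5. Proof of Theorem B

Fix a special orbit $\mathcal O$ of an adjoint exceptional group, and write $A=A(\mathcal O)$ and $\bar A=\bar A(\mathcal O)$. The fibre $d^{-1}(\mathcal O)$ is a special piece. We use two facts from the tables in [Ca, Chapter 13], [Lu1] and [So].

**(T1)** The pair $(A,\bar A)$ is $(S_n,S_n)$ with $1\le n\le5$, or $(S_2,1)$, or $(S_3,S_2)$. The last occurs only for $E_8(b_6)$. The groups $S_4$ and $S_5$ occur only for the self-dual distinguished orbits $F_4(a_3)$ and $E_8(a_7)$.

**(T2)** Suppose $d^{-1}(\mathcal O)$ has more than one orbit, and let $\bar A=S_n$. Then it has exactly one orbit $\mathcal O^\vee_\kappa$ for each partition $\kappa$ of $n$, where $\kappa$ is the cycle type of its class $C$. The special orbit is $\mathcal O^\vee_{(1^n)}$. For $n\le3$ the orbits form a chain under closure, with $\mathcal O^\vee_{(n)}$ smallest. For $n=4,5$ they are listed below with their Dynkin indices, which are proportional to $\|h_\kappa\|^2$.

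| $\kappa$ | $4$ | $31$ | $22$ | $211$ | $1^4$ |
|---|---|---|---|---|---|
| $\mathcal O^\vee_\kappa$ in $F_4$ | $A_2+\tilde A_1$ | $\tilde A_2+A_1$ | $B_2$ | $C_3(a_1)$ | $F_4(a_3)$ |
| index | 6 | 9 | 10 | 11 | 12 |

| $\kappa$ | $5$ | $41$ | $32$ | $311$ | $221$ | $2111$ | $1^5$ |
|---|---|---|---|---|---|---|---|
| $\mathcal O^\vee_\kappa$ in $E_8$ | $A_4+A_3$ | $D_5(a_1)+A_2$ | $A_5+A_1$ | $E_6(a_3)+A_1$ | $D_6(a_2)$ | $E_7(a_5)$ | $E_8(a_7)$ |
| index | 30 | 34 | 36 | 37 | 38 | 39 | 40 |

The norm of the Dynkin weight increases strictly along the closure order. Indeed, an element $e_1\in\overline{\mathcal O_2^\vee}$ can be conjugated into degrees $\ge2$ for $h_2$. By Kempf–Rousseau optimality, the shortest rational cocharacters placing $e_1$ in degrees $\ge2$ are conjugate to $h_1$.

Dominance is a total order on partitions of $n\le5$. So in the situation of (T2),
$$\eta\rhd\kappa\ \Longrightarrow\ \|h_\eta\|<\|h_\kappa\|.\tag{5.1}$$

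### 5.1. The cover for special $\mathcal O^\vee$

Here $C=1$, so we must show that $K=\ker(A\to\bar A)$. If $A$ is $S_4$ or $S_5$, then $\mathcal O^\vee$ is distinguished, and $K=1$ by (U3).

Otherwise we use (U2) and (U4), which say that $\Pi=N_A(K)/K$ has $|\operatorname{Irr}\bar A|$ irreducible representations.

- For $A=S_2$, the subgroups of order $1,2$ give $|\operatorname{Irr}\Pi|=2,1$ respectively.
- For $A=S_3$, the subgroups of order $1,3,2,6$ give $|\operatorname{Irr}\Pi|=3,2,1,1$ respectively.

By (T1), this forces $K=\ker(A\to\bar A)$.

Consequently, for special $\mathcal O^\vee$ we have $\Pi=\bar A$, $X_\pi|_G=\Gamma(\mathcal O,\pi)$ and $\tau=\epsilon$.

### 5.2. Special pieces with more than one orbit

Write $K_\kappa$ and $\tau_\kappa$ for the subgroup and local system attached to $\mathcal O^\vee_\kappa$.

First let $\mathcal O=E_8(b_6)$. The non-special orbit $\mathcal O^\vee_{(2)}$ is $A_3+A_2+A_1$. The orbit $\mathcal O$ is even, with Jacobson–Morozov Levi subgroup of type $A_3+A_2+A_1$. The corresponding map $T^*(G/P)\to\overline{\mathcal O}$ is therefore birational, and (U3) gives $K_{(2)}=A$. So $\tau_{(2)}$ is trivial. By §5.1, $\tau_{(1^2)}$ is the other character of $\bar A=S_2$, as required.

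In all remaining cases $A=\bar A=S_n$. By (4.3) and (5.1),
$$\tau_\kappa^{K_\kappa}\ne0,\qquad\tau_\kappa^{K_\eta}=0\quad\text{for }\eta\rhd\kappa.\tag{5.2}$$
The $\tau_\kappa$ are distinct because the $h_\kappa$ are, so they exhaust $\operatorname{Irr}S_n$. By (5.2), only one of them has a nonzero $K_{(n)}$-fixed vector. Hence $K_{(n)}=S_n$ and $\tau_{(n)}$ is trivial.

**Claim.** *Every $K_\kappa$ is conjugate to a Young subgroup.*

For $n=2$ there is nothing to prove.

For $n=3$ we have $K_{(1^3)}=1$, so $\tau_{(1^3)}$ is one-dimensional by (4.3). Hence $\tau_{(21)}$ is the two-dimensional representation. It has no nonzero vector fixed by the subgroup of order $3$, which is the only non-Young subgroup.

For $n=4,5$, put $Z=\operatorname{Spec}\mathbb C[G/G_e^\circ]$. Then $Z/S_n$ is the normalization of $\overline{\mathcal O}$. The closure $\overline{\mathcal O}$ has exactly one orbit of codimension $2$, namely $C_3(a_1)$ or $E_7(a_5)$, and the transverse singularity there is $A_1$ [FJLS].

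Consider the stabilizers in $S_n$ of the points of $Z$ over that orbit. They are quotients of the local fundamental group $\mathbb Z/2$. They are all conjugate, because $G\times S_n$ is transitive on these points. So their generators form one conjugacy class $\mathcal R$ of elements of order at most $2$.

Let $K'\subset K_\kappa$ be the subgroup generated by $K_\kappa\cap\mathcal R$. The group $K_\kappa/K'$ acts freely on the orbits of codimension at most $2$ in $Z/K'$, taken together. So $Z/K'\to Z/K_\kappa$ is étale there, and maximality of $\tilde d(\mathcal O_\kappa^\vee)$ gives $K'=K_\kappa$.

Taking $\kappa=(n)$ shows that $\mathcal R$ generates $S_n$. It thus consists of odd involutions, which for $n\le5$ are transpositions. A subgroup generated by transpositions is conjugate to a Young subgroup. This proves the claim.

Let $K_\kappa$ be conjugate to $S_{f(\kappa)}$. By Young's rule, $[\alpha]$ has a nonzero $S_\beta$-fixed vector if and only if $\alpha\unrhd\beta$. Since dominance is a total order, (5.2) shows that $\eta\rhd\kappa$ implies $f(\eta)\rhd f(\kappa)$. A strictly increasing self-map of a finite chain is the identity. Hence $K_\kappa$ is conjugate to $S_\kappa=H_C$.

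Finally, $\tau_\kappa=[\alpha]$ for some $\alpha\unrhd\kappa$. If $\alpha\rhd\kappa$, then $\tau_\kappa^{K_\alpha}\ne0$, contrary to (5.2). So $\tau_\kappa=[\kappa]$.

We have now proved that $\widetilde{\mathcal O}_C\cong\tilde d(\mathcal O^\vee)$ in all cases, together with part 1.

### 5.3. Special pieces with one orbit

If $\bar A=1$, then $\tau$ is trivial by §5.1. The tables leave eleven orbits $\mathcal O^\vee$ with $\bar A\ne1$. Four of them are $A_4$ and $A_4+A_1$, in $E_7$ and in $E_8$. For these, $\tau$ is trivial by [W2, §9].

For the other seven, (4.2) shows that $\tau=\epsilon$ is trivial exactly when $\theta$ is a scalar on $\mathcal K_B$. Let $W'$ be the integral Weyl group of $\lambda$. By [BV, Theorem III] and [W2, Appendix], the space $\mathcal K_B\otimes\mathbb Q$ has a basis
$$R_\sigma=\sum_{w\in W'}\operatorname{tr}_\sigma(w)\,[X(\lambda,w\lambda)].$$
Here $\sigma$ runs over the constituents of the left cell representation denoted $V^L$ there. These are the members of the relevant family of $W'$ with Lusztig parameters $(g,1)$.

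In all seven cases $-1\in W'$, so (4.1) gives $\theta R_\sigma=\sigma(-1)R_\sigma$. In Carter's notation, $-1$ acts on $\phi_{m,b}$ by $(-1)^b$. The representations, from [Ca, §13.2] and [W2, Appendix], are as follows.

| $\mathfrak g$ | $\mathcal O^\vee$ | type of $W'$ | representations $\sigma$ | $\tau$ |
|---|---|---|---|---|
| $F_4$ | $F_4(a_1)$ | $F_4$ | $\phi_{4,13},\ \phi_{2,16}$ | sign |
| $E_7$ | $E_6(a_1)$ | $E_7$ | $\phi_{120,25},\ \phi_{15,28}$ | sign |
| $E_8$ | $E_6(a_1)$ | $E_8$ | $\phi_{2800,25},\ \phi_{700,28}$ | sign |
| $E_8$ | $E_6(a_1)+A_1$ | $E_7\times A_1$ | $\phi_{120,25}\boxtimes\mathrm{sgn},\ \phi_{15,28}\boxtimes\mathrm{sgn}$ | sign |
| $E_8$ | $D_7(a_2)$ | $D_8$ | $\phi_{4200,24},\ \phi_{840,26}$ | trivial |
| $E_8$ | $E_8(a_6)$ | $E_8$ | $\phi_{1400,32},\ \phi_{1050,34},\ \phi_{175,36}$ | trivial |
| $E_8$ | $E_8(a_4)$ | $E_8$ | $\phi_{210,52},\ \phi_{50,56}$ | trivial |

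In the $D_8$ row we list the truncated inductions to $W(E_8)$, on which $-1$ acts by the same scalars. In the first row the choice between the two representations $\phi_{2,16}$ does not affect the sign.

The values of $b$ have mixed parity in exactly the first four rows, and there $\bar A=S_2$. This proves part 2. ∎

## 6. Proof of Theorem C

Apply (U1) and (U2) to $G/G_e^\circ$, for which $\Pi=A(\mathcal O)$. The $X_V$ with $V\in\operatorname{Irr}A(\mathcal O)$ are exactly the simple $U/I_\gamma$-bimodules, and
$$X_V|_G=\Gamma(\mathcal O,V).$$

### 6.1. Kazhdan–Lusztig theory

We use the conventions of [Lu2] for the Hecke algebra of $W'$, with basis $c_x=\sum_yp_{y,x}T_y$ and $a$-function $a$. In these conventions, if $y$ is longest in $W_\gamma y$, then $y\le_Rw_\gamma$.

Let $C_x=\sum_yP_{y,x}(1)\,y$ be the specialization of $c_x$ at $v=1$. Let $(D_x)$ be the dual basis of $\mathbb ZW'$ for the form making $W'$ orthonormal. The inversion formula [KL, Theorem 3.1] reads
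$$D_x\,w_0=\pm\sum_{y\le xw_0}(-1)^{\ell(y)}P_{y,xw_0}(1)\,y.\tag{6.1}$$

The theorem of Mathas ([Ma]; see also [Lu3, Theorem 2.3]) gives an involution $x\mapsto x^*$, with $x^*\sim_Rx$, such that
$$c_xT_{w_0}\in\pm v^{a(x)-a(xw_0)}c_{x^*}+\sum_{y<_Rx}\mathbb Z[v^{\pm1}]\,c_y.\tag{6.2}$$
Here $y<_Rx$ means that $y\le_Rx$ and $y\not\sim_Rx$.

Every simple bimodule with infinitesimal character $\gamma$ on both sides is uniquely of the form $J(\gamma,x\mu)$, where $\mu\in W\gamma\cap(\gamma+\Lambda)$ is integrally dominant and $x\in W'$ is longest in $W_\gamma xW_\mu$. Both stabilizers are standard parabolic subgroups of $W'$.

For fixed $\mu$, define a linear map $q$ on $\mathbb ZW'$ by $q(y)=[X(\gamma,y\mu)]$. It is constant on each double coset. We use two standard consequences of the Kazhdan–Lusztig character formula, the translation principle and the classification of primitive ideals ([BG], [BV, §3], [Ja]).

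**(K1)** If $x$ is longest in its double coset, then $q(D_x)=[J(\gamma,x\mu)]$. Otherwise $q(D_x)=0$.

**(K2)** For $x$ longest in its double coset, the left annihilator of $J(\gamma,x\mu)$ is $I_\gamma$ if and only if $x\sim_Rw_\gamma$.

An element $x\sim_Rw_\gamma$ has the same left descents as $w_\gamma$, so it is longest in $W_\gamma x$. Thus (K2) and (Ann) give the bijection between $\operatorname{Irr}A(\mathcal O)$ and $\mathcal P$.

### 6.2. The character formula

Fix $V\leftrightarrow(\mu,x)$ and put $z=x^*w_0$. The coefficient of $D_y$ in $D_{x^*}w_0$ equals the coefficient of $C_{x^*}$ in $C_yw_0$. By (6.2),
$$D_{x^*}w_0\in\pm D_x+\sum_{y>_Rx}\mathbb ZD_y .$$

If $y>_Rx\sim_Rw_\gamma$, then $y$ is not longest in $W_\gamma y$, so $q(D_y)=0$. Applying $q$ and using (6.1), we obtain
$$[X_V]=\pm\sum_{y\le z}(-1)^{\ell(y)}P_{y,z}(1)\,[X(\gamma,y\mu)].\tag{6.3}$$
Restriction to $G$ gives the formula for $\Gamma(\mathcal O,V)$.

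### 6.3. The leading term

We first show that $z$ is shortest in $W_\gamma zW_\mu$. Suppose that $sz<z$ for a simple reflection $s\in W_\gamma$. Then $P_{sy,z}=P_{y,z}$ and $q(sy)=q(y)$, so the terms of (6.3) cancel in pairs. This contradicts $X_V\ne0$. The same argument excludes $zs<z$ for a simple reflection $s\in W_\mu$.

Next, let $y<s_\beta y$, where $\beta$ is a positive integral root. Then $y^{-1}\beta$ is positive, and
$$\|\gamma-s_\beta y\mu\|^2-\|\gamma-y\mu\|^2=2(\gamma,\beta)\,\langle\mu,y^{-1}\beta^\vee\rangle\ge0 .$$
Equality forces $s_\beta\in W_\gamma$ or $y^{-1}s_\beta y\in W_\mu$. In either case $y$ and $s_\beta y$ lie in the same double coset.

Any $y<z$ is joined to $z$ by an increasing chain of such steps. The inequality is strict at the last step, because $z$ is shortest in its double coset. Hence
$$\|\gamma-y\mu\|<\|\gamma-z\mu\|\qquad\text{for all }y<z.$$
So $\Gamma(\mathcal O,V)$ has leading term $\pm E(\gamma-z\mu)$. Lemma 3.1 gives $\Phi(\mathcal O,V)=\{\gamma-z\mu\}$.

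### 6.4. The trivial local system

Here $X_1=U/I_\gamma=J(\gamma,\gamma)$, so $\mu=\gamma$ and $x=w_\gamma$. Multiplication by $w_0$ permutes the right cells, so $z\sim_Rw_\gamma w_0$. It remains to show that $z$ is a Duflo involution.

Write $c_xc_y=\sum_wh_{x,y,w}c_w$. We use the following facts from [Lu2, Chapters 13–15 and 18].

- We have $\deg h_{x,y,w}\le a(w)$, with equality exactly when $t_w$ occurs in $t_xt_y$ in the asymptotic ring.
- We have $\deg p_{1,w}\le-a(w)$, with equality exactly when $w$ is a Duflo involution.

The inversion formula gives $T_{w_0}=\sum_y\pm p_{1,yw_0}c_y$. Comparing coefficients of $c_{x^*}$ in (6.2), we find
$$\sum_y\pm\,p_{1,yw_0}\,h_{x,y,x^*}=\pm v^{a(x)-a(xw_0)} .$$

If $h_{x,y,x^*}\ne0$, then $x^*\le_Ly$. Hence $yw_0\le_Lx^*w_0$, and so $a(yw_0)\ge a(x^*w_0)=a(xw_0)$. Every summand therefore has degree at most $a(x)-a(xw_0)$, and some summand attains this degree. For that $y$, the element $yw_0$ is a Duflo involution and $t_{x^*}$ occurs in $t_xt_y$.

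Now $x=w_\gamma$ is itself a Duflo involution, so $t_xt_y$ is $0$ or $t_y$. Thus $y=x^*$, and $z=x^*w_0$ is a Duflo involution. ∎

### 6.5. Two examples

For $\mathcal O=G_2(a_1)$, the weight $\gamma$ is the dominant short root and $W'=W=\langle s,t\rangle$, with $W_\gamma=\langle s\rangle$. The elements $x$ are $s,\ sts,\ ststs$, and the corresponding $z$ are $t,\ tst,\ tstst$. The three weights are the short root, the long root and $2\gamma$. This agrees with the $G_2$ table in [W2].

For the minimal orbit of $\mathfrak{sp}_{2n}$ with $n\ge2$, which is not special, we have $\gamma=(n-\frac12,\dots,\frac12)$. Here $W'=W(D_n)$ and $\delta=w_0$. So $\Phi(\mathcal O,1)$ is $(2n-1,\dots,3,1)$ for even $n$ and $(2n-1,\dots,3,0)$ for odd $n$. For $n\le5$ this agrees with the tables in [CO].
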